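\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\ball}{\mathbb B^n}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\db}{\overline\partial_b}
\newcommand{\ve}{\varepsilon}

\title[Stability of algebras of holomorphic functions]
{Stability of algebras of holomorphic functions on strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smoothly bounded strongly pseudoconvex domain in a Stein manifold of dimension $n\geq2$. We show that the algebra $A(D)$ is stable: every associative product on $A(D)$ that is close in norm to the pointwise product is conjugate to it by an operator close to the identity. The same is true for $H^\infty$ of the ball, whereas the algebras $A$ and $H^\infty$ of the polydisc are not stable. This settles, for the ball and the polydisc, the stability problem arising from the work of Rochberg and Jarosz. The proof combines a global homotopy formula for $\db$ with an iteration scheme that uses smoothing operators. As a consequence, $A(D)$ is isolated among uniform algebras in the Banach--Mazur distance.
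\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a relatively compact domain in a Stein manifold of dimension $n$. Denote by $H^\infty(D)$ the algebra of bounded holomorphic functions on $D$, and by $A(D)$ the subalgebra of those that extend continuously to $\overline D$. Both carry the supremum norm. The unit ball and the unit polydisc of $\cc^n$ are written $\ball$ and $\Delta^n$.

An \emph{$\ve$-deformation} of a Banach algebra $A$ is an associative bilinear product $\times$ on $A$ such that
$$
\|f\times g-fg\|\leq\ve\|f\|\,\|g\|,\quad f,g\in A.
$$
The algebra is \emph{stable} if, for some $\ve>0$, all of its $\ve$-deformations are isomorphic to it. Our main result is this.

\begin{thm}\label{main}
Let $n\geq2$. Suppose that either $A=A(D)$, where $D$ is strongly pseudoconvex with $C^\infty$ boundary, or $A=H^\infty(\ball)$. There are $\ve_0>0$ and $C$ with the following property. For every $\ve$-deformation $\times$ of $A$ with $\ve\leq\ve_0$, there is an invertible linear operator $\Theta$ on $A$ such that
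$$
\Theta(f\times g)=(\Theta f)(\Theta g),\qquad \|\Theta-I\|\leq C\ve.
$$
In particular, $A$ is stable.
\end{thm}

For the polydisc the answer is the opposite one.

\begin{thm}\label{poly}
If $n\geq2$, then neither $A(\Delta^n)$ nor $H^\infty(\Delta^n)$ is stable.
\end{thm}

Let us explain where the problem comes from. Johnson~\cite{Jo1} and Raeburn--Taylor~\cite{RT} proved that a Banach algebra is stable when its second and third continuous Hochschild cohomology groups vanish. The theory for uniform algebras was developed by Rochberg~\cite{R1} and Jarosz~\cite{J1}.

In one variable the picture is well understood. Rochberg showed that the disc algebra is stable~\cite{R2}. He also showed that the small deformations of the algebra of a finite bordered Riemann surface are the algebras of nearby surfaces~\cite{R3}; for instance, the algebra of an annulus is not stable. Jarosz proved that $H^\infty(\Delta)$ is stable~\cite{J2}.

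Much less was known in several variables. The closest earlier work is due to Jarosz. He studied the structure of small deformations of the polydisc algebras~\cite{J3}, and he proved that almost multiplicative functionals on the ball algebra are close to characters~\cite{J4}. To our knowledge, it has remained open whether the algebras of the ball and of the polydisc are stable. For discussions of the problem in several variables, see~\cite{J1,J3,AJ}.

Theorem~\ref{main} differs from what the case of Riemann surfaces suggests. When $n\geq2$, a strongly pseudoconvex domain has arbitrarily small smooth perturbations that are not biholomorphic to it~\cite{BSW}. It turns out that these perturbations do not produce small deformations of the algebra. In fact, $A(D)$ cannot be moved at all inside the algebra $\ell^\infty(bD)$ of bounded functions on the boundary.

\begin{thm}\label{isolated}
Let $D$ be as in Theorem~$\ref{main}$. There is $\delta>0$ with the following property. Suppose that $T\colon A(D)\to\ell^\infty(bD)$ is linear, $\|Tf-f\|\leq\delta\|f\|$ for all $f$, and the range of $T$ is closed under multiplication. Then the range of $T$ is $A(D)|_{bD}$.
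\end{thm}

This fails for the disc; see Remark~\ref{disc}.

The theorem of Amir~\cite{Am} and Cambern~\cite{Ca} says that a compact space $X$ is determined by the Banach space $C(X)$, even if the latter is known only up to an isomorphism of distortion less than $2$. We obtain a holomorphic counterpart.

\begin{cor}\label{BM}
Let $A$ be as in Theorem~$\ref{main}$. There is $\delta>0$ such that any uniform algebra $A'$ admitting a linear isomorphism $L\colon A\to A'$ with $\|L\|\,\|L^{-1}\|<1+\delta$ is isometrically isomorphic to $A$ as an algebra. If $A=A(D)$ and $A'=A(D')$, with $D'$ also smoothly bounded and strongly pseudoconvex, then $D'$ is biholomorphic to $D$.
\end{cor}

Our method comes from the stability problem for complex structures on manifolds with boundary, first solved by Hamilton~\cite{Ha}. Gong and Shi~\cite{GS}, building on Webster~\cite{We} and Gong--Webster~\cite{GW}, treat that problem in low regularity. They pass from local solutions to a global homotopy formula that gains half a derivative, and they insert it in an iteration whose smoothing operator almost commutes with $\overline\partial$. The iteration converges first in a weak norm, and the regularity of the limit is improved afterwards.

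We follow the same plan, but their theorems do not apply here. A deformed product is controlled in the supremum norm alone, and the deformed algebra is not known at the outset to contain any nonconstant H\"older function. So we work on the boundary, where the half derivative becomes one full complex tangential derivative, and we use the iteration to create H\"older functions in the deformed algebra. A second argument, which has no counterpart in~\cite{GS}, shows that these functions are CR.

Two questions are left open.

\begin{prob}
When $A=A(D)$ and $A'=A(D')$, can the constant $1+\delta$ in Corollary~\ref{BM} be replaced by $2$?
\end{prob}

\begin{prob}
Is $H^\infty(D)$ stable for every smoothly bounded strongly pseudoconvex $D$ of dimension $n\geq2$? Is $A(D)$ stable when $D$ is only pseudoconvex of finite type?
\end{prob}

\section{Outline of the paper}

In Section~\ref{sec:prelim} we recall the geometry of $bD$ and the homotopy formula $u=Pu+K\db u$, where $P$ is the Szeg\H o projection. From this formula we build a smoothing operator $S^r$ that leaves $\db u$ unchanged.

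In Section~\ref{sec:real} a deformation of $A$ is realized as an algebra $\cB$ of functions, with a linear bijection $T\colon A\to\cB$ close to the inclusion. Section~\ref{sec:cut} shows that $\cB$ contains cut-off functions with polynomial decay at every point and every scale. They allow us to compare $\cB$ with $A$ locally.

Section~\ref{sec:iter} contains the iteration. It yields, for each H\"older CR function $h$, a H\"older function $g\in\cB$ with $Pg=h$.

In Section~\ref{sec:gain} we prove that $g=h$ when $h$ is regular enough. At scale $r$, the function $g$ has an approximation $G_r$ satisfying
$$
r|\db G_r|\leq C\beta(\cdot,r)\,\omega(\cdot,r).
$$
Here $\omega$ measures the oscillation of $g$, while $\beta(y,r)$ measures how much mass the operator $T^{-1}$ places near $y$ but not at $y$. Because $\beta$ is uniformly small, the homotopy formula shows that $\omega/r$ stays bounded in $L^p$. Because $\beta$ tends to zero pointwise, we then get $\db g=0$. Hence $A(D)\subset\cB$, which proves our results on $A(D)$.

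The proof for $H^\infty(\ball)$ is completed in Section~\ref{sec:Hinf}. Section~\ref{sec:poly}, on the polydisc, is independent of the others.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and norms}
In Sections~\ref{sec:prelim}--\ref{sec:Hinf} we assume that $n\geq2$ and that $D$ is strongly pseudoconvex with $C^\infty$ boundary $M$. Then $M$ is connected. The Hartogs--Bochner extension theorem identifies $A(D)$ with the continuous solutions of $\db f=0$ on $M$, and $H^\infty(\ball)$ with the bounded measurable solutions on the sphere. Derivatives are taken in the sense of distributions.

Fix a Hermitian metric. Let $\sigma$ be the surface measure, $\nabla_b$ the gradient along the complex tangent spaces of $M$, and $d$ the associated Carnot--Carath\'eodory distance. We scale the metric so that $(M,d)$ has diameter $10$. Constants $C,c,C_1,\dots$ depend only on $D$ and the metric, unless a subscript indicates otherwise. The open balls of $d$ satisfy~\cite{NSW}
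\begin{equation}\label{vol}
c\min(r,1)^{2n}\leq\sigma(B(x,r))\leq C\min(r,1)^{2n}.
\end{equation}

We write $\|u\|$ for the (essential) supremum norm and $\|u\|_q$ for the norm of $L^q(M)$. For $0<a<1$, the H\"older space $\Gamma^a$ is defined by the seminorm
$$
[u]_a=\sup_{x\neq y}\frac{|u(x)-u(y)|}{d(x,y)^a}.
$$
Throughout the paper
$$
p=8n,\qquad W=\{u\in L^p(M)\colon\nabla_bu\in L^p(M)\}.
$$
Let $u_B$ be the mean of $u$ over a ball $B$, and put
$$
\mu_u(x,r)=\Bigl(\frac1{\sigma(B(x,r))}\int_{B(x,r)}|u-u_{B(x,r)}|^p\,d\sigma\Bigr)^{1/p}.
$$
We will use the inequalities
\begin{equation}\label{poinc}
\|\mu_u(\cdot,r)\|_p\leq C\|u\|_p,\quad
\|\mu_u(\cdot,r)\|_p\leq Cr\|\nabla_bu\|_p,\quad
[u]_{3/4}\leq C\|\nabla_bu\|_p.
\end{equation}
The first follows from \eqref{vol} and Fubini's theorem. The second is Jerison's Poincar\'e inequality~\cite{Je}, integrated in $x$. The third is the Morrey inequality~\cite{FS,HK}, since $1-2n/p=3/4$.

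For each $r\in(0,1]$ we fix a \emph{partition of unity at scale $r$}. It consists of points $x_i\in M$ at mutual distances at least $cr$, and nonzero smooth functions $\chi_i\geq0$ with
$$
\sum\chi_i=1,\qquad\operatorname{supp}\chi_i\subset B_i:=B(x_i,r),\qquad|\nabla_b\chi_i|\leq C/r.
$$
By \eqref{vol},
\begin{equation}\label{overlap}
\sum_i\bigl(1+d(x,x_i)/r\bigr)^{-2n-1}\leq C,\quad x\in M.
\end{equation}
In particular, the balls $B(x_i,4r)$ have bounded overlap.

\subsection{Peak functions}
For each $x\in M$ there is a function $\Phi_x$, holomorphic near $\overline D$, such that on $M$
$$
\operatorname{Re}\Phi_x\geq0,\qquad c\,d(x,\cdot)^2\leq|\Phi_x|\leq Cd(x,\cdot)^2,\qquad|\nabla_b\Phi_x|\leq Cd(x,\cdot).
$$
On the ball one takes $\Phi_x(z)=1-\langle z,x\rangle$. In general one pulls back the linear support functions of a strictly convex domain by the embedding of Forn\ae ss~\cite{Fo}.

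For $s>0$, set $F_{x,s}=s^2/(s^2+\Phi_x)\in A(D)$. Then $F_{x,s}(x)=1$, $|F_{x,s}|<1$ on $M\setminus\{x\}$, and
\begin{equation}\label{peak}
|F_{x,s}|\leq\frac{Cs^2}{d(x,\cdot)^2},\qquad
|1-F_{x,s}|\leq\frac{Cd(x,\cdot)^2}{s^2},\qquad
[F_{x,s}]_{1/2}\leq Cs^{-1/2}.
\end{equation}
The last estimate holds because $|F_{x,s}|\leq1$ and $|\nabla_bF_{x,s}|\leq C/s$.

\subsection{The global homotopy formula}
Let $P$ be the orthogonal projection of $L^2(M)$ onto the kernel of $\db$. The operator $\db$ has closed range~\cite{Kohn}; let $K$ be its canonical solution operator. The following estimates go back to Folland--Stein~\cite{FS}. See Beals--Greiner~\cite{BG} and Koenig~\cite{Ko}, and for $n=2$ also \cite{Ch,NRSW}.

\begin{thm}\label{hf}
$(a)$ The operator $P$ is bounded on $L^p(M)$ and on $\Gamma^{1/2}$. Its kernel is smooth off the diagonal, and
$$
|\nabla_{b,x}P(x,y)|+|\nabla_{b,y}P(x,y)|\leq Cd(x,y)^{-2n-1}.
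$$
$(b)$ If $u$ and $\db u$ are in $L^p(M)$, then
$$
u=Pu+K\db u,\qquad\|\nabla_bK\db u\|_p\leq C\|\db u\|_p.
$$
\end{thm}

Part $(b)$ has no analogue when $n=1$.

\subsection{Smoothing operators}
Let $v$ and $\db v$ be bounded on $M$. Using the partition of unity at scale $r$, define
$$
S^rv=\sum_i\bigl(c_i\chi_i+K\db v_i\bigr),\qquad
v_i=\chi_i(v-c_i),\qquad c_i=\frac{\int\chi_iv\,d\sigma}{\int\chi_i\,d\sigma}.
$$
The means $c_i$ are subtracted in order to avoid a factor $\log(1/r)$ in the next estimate.

\begin{lemma}\label{smooth}
For $0<r\leq1$ we have $S^rv\in W$, $\db S^rv=\db v$, and
$$
\|S^rv\|+r^{3/4}[S^rv]_{3/4}\leq C_0\bigl(\|v\|+r\|\db v\|\bigr).
$$
\end{lemma}

\begin{proof}
We may assume that $\|v\|+r\|\db v\|=1$. Put $w_i=K\db v_i=v_i-Pv_i$, which is in $W$. The function $v-S^rv=\sum Pv_i$ is CR. It remains to prove the estimate, which is clear for the part $\sum c_i\chi_i$.

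The function $v_i$ is supported in $B_i$, has integral zero, and satisfies $\|v_i\|+r\|\db v_i\|\leq C$. By Theorem~\ref{hf}$(b)$ and \eqref{poinc},
\begin{equation}\label{near}
[w_i]_{3/4}\leq C\|\db v_i\|_p\leq Cr^{-3/4}.
\end{equation}
If $d(x,x_i)\geq2r$, then
$$
w_i(x)=-\int P(x,y)v_i(y)\,d\sigma(y)=-\int\bigl(P(x,y)-P(x,x_i)\bigr)v_i(y)\,d\sigma(y).
$$
We estimate the second integral and differentiate the first. Theorem~\ref{hf}$(a)$ gives
\begin{equation}\label{far}
|w_i(x)|+r|\nabla_bw_i(x)|\leq C\bigl(r/d(x,x_i)\bigr)^{2n+1}.
\end{equation}
Some point has distance exactly $2r$ from $x_i$. So \eqref{near} and \eqref{far} give $|w_i|\leq C$ on $B(x_i,2r)$. Now \eqref{overlap} shows that $\sum|w_i|\leq C$.

For the H\"older estimate it suffices to consider $d(x,x')\leq r$. For the boundedly many $i$ with $d(x,x_i)<4r$ we use \eqref{near}. For the other indices we integrate the gradient bound \eqref{far} along a shortest path from $x$ to $x'$, and we sum by \eqref{overlap}. This yields
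$$
\sum|w_i(x)-w_i(x')|\leq C\bigl(d(x,x')/r\bigr)^{3/4}.
$$
\end{proof}

The lemma gives a short proof of a classical approximation property.

\begin{lemma}\label{dense}
The space $A(D)\cap W$ is dense in $A(D)$.
\end{lemma}

\begin{proof}
Let $f\in A(D)$ and $v=\sum\chi_i(f-f(x_i))$ at scale $r$. By uniform continuity, $\|v\|+r\|\db v\|\to0$ as $r\to0$. The function
$$
f-v+S^rv=\sum f(x_i)\chi_i+S^rv
$$
is CR, belongs to $W$, and tends to $f$ uniformly.
\end{proof}

\section{Realization of a deformation on the boundary}\label{sec:real}

In Sections~\ref{sec:real}--\ref{sec:gain}, $A$ is either of the algebras in Theorem~\ref{main}. In the second case $D=\ball$.

\subsection{The Choquet boundary}
If $A=A(D)$, let $Y=M$. If $A=H^\infty(\ball)$, let $Y$ be the Choquet boundary of $A$ in its spectrum. In both cases $A$ embeds isometrically in $\ell^\infty(Y)$, and for each $y\in Y$ there is a net $m_\alpha\in A$ with
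\begin{equation}\label{net}
\|m_\alpha\|=m_\alpha(y)=1,\qquad\|fm_\alpha-f(y)m_\alpha\|\to0\quad\text{for all }f\in A.
\end{equation}
For $A(D)$ one takes the powers of $F_{y,1}$. For $H^\infty(\ball)$ this is the Bishop--de Leeuw description of the Choquet boundary as the set of generalized peak points~\cite[Ch.~2]{Br}.

We define a map $\pi\colon Y\to M$. In the first case it is the identity. In the second case $\pi(y)=(z_1(y),\dots,z_n(y))$. This point does lie on the sphere. Indeed, a character over an interior point is the evaluation at that point~\cite[\S6.6]{Ru}, and such an evaluation violates \eqref{net} by the maximum principle. In both cases $h(y)=h(\pi(y))$ for $h\in A(D)$.

Let $\cE\subset L^\infty(M)$ be the algebra of finite sums $\sum\xi_jf_j$, where $\xi_j\in C(M)$ and $f_j\in A$. When $A=A(D)$ it is just $C(M)$. In both cases \emph{every CR function in $\cE$ belongs to $A$}.

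\begin{lemma}\label{isom}
The map $\sum\xi_jf_j\mapsto\sum(\xi_j\circ\pi)f_j$ is a well-defined isometric homomorphism from $\cE$ into $\ell^\infty(Y)$.
\end{lemma}

\begin{proof}
Let $u=\sum\xi_jf_j$. For $x\in M$ put $u_x=\sum\xi_j(x)f_j\in A$. Since $F_{x,1}$ peaks at $x$ and the $\xi_j$ are continuous,
$$
\lim_{k\to\infty}\|F_{x,1}^ku_x\|=\lim_{r\to0}\|u\|_{L^\infty(B(x,r))}.
$$
By compactness, the supremum of the right side over $x$ is $\|u\|_{L^\infty(M)}$. The norm on the left may also be computed on $Y$. The same argument, with $\pi^{-1}(B(x,r))$ in place of $B(x,r)$, shows that the supremum equals $\sup_Y|\sum(\xi_j\circ\pi)f_j|$.
\end{proof}

From now on we regard $\cE$, and in particular $C(M)$, as a subalgebra of $\ell^\infty(Y)$. If $u\in\cE$ and $O\subset M$ is open, then a bound for $|u|$ on $\pi^{-1}(O)$ also holds almost everywhere on $O$. To see this, multiply $u$ by continuous cut-off functions.

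\subsection{Characters of the deformed product}
The next lemma is known; see \cite{R1,J1}. We include a short proof in the spirit of Johnson~\cite{Jo2}.

\begin{lemma}\label{char}
Let $\times$ be an $\ve$-deformation of $A$ with $\ve\leq1/6$. There is a linear map $T\colon A\to\ell^\infty(Y)$ with $T(f\times g)=(Tf)(Tg)$ and $\|Tf-f\|\leq2\ve\|f\|$.
\end{lemma}

\begin{proof}
Fix $y\in Y$. Let $\operatorname{Lim}$ be the limit along an ultrafilter refining the net in \eqref{net}, and put $e(f,g)=f\times g-fg$. For $\psi\in A^*$ set
$$
\phi(f)=f(y)+\psi(f),\qquad E(f,g)=\phi(f\times g)-\phi(f)\phi(g).
$$
By \eqref{net}, we have $\operatorname{Lim}E(f,m_\alpha)=\mathcal F(\psi)(f)-\psi(f)$, where
$$
\mathcal F(\psi)(f)=\operatorname{Lim}\bigl\{\phi(e(f,m_\alpha))-\psi(f)\psi(m_\alpha)\bigr\}.
$$
On the ball $\|\psi\|\leq2\ve$ we have $\|\mathcal F(\psi)\|\leq\ve+6\ve^2\leq2\ve$, and $\mathcal F$ has Lipschitz constant at most $5\ve$. Let $\psi$ be its fixed point. Then $\operatorname{Lim}E(f,m_\alpha)=0$ for all $f$.

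The associativity of $\times$ gives
$$
E(f,g)\phi(h)=E(f,g\times h)+\phi(f)E(g,h)-E(f\times g,h).
$$
Take $h=m_\alpha$ and use $g\times m_\alpha=g(y)m_\alpha+e(g,m_\alpha)+o(1)$. We obtain
$$
E(f,g)\operatorname{Lim}\phi(m_\alpha)=\operatorname{Lim}E(f,e(g,m_\alpha)).
$$
Hence $(1-2\ve)\|E\|\leq\ve\|E\|$, and so $E=0$. We set $(Tf)(y)=\phi(f)$.
\end{proof}

Until the end of Section~\ref{sec:Hinf} we make the following assumption:
\begin{equation}\label{stand}
\begin{gathered}
T\colon A\to\ell^\infty(Y)\text{ is linear},\qquad\|Tf-f\|\leq2\ve\|f\|,\\
\cB:=T(A)\text{ is closed under multiplication.}
\end{gathered}
\end{equation}
The number $\ve\leq1/6$ will be subject to finitely many smallness conditions, which depend only on $D$. The algebra $\cB$ is closed, and the inverse $U\colon\cB\to A$ of $T$ satisfies
\begin{equation}\label{U}
\|Ub-b\|\leq3\ve\|b\|,\quad b\in\cB.
\end{equation}
Moreover $1\in\cB$, since $1$ is the uniform limit of $1-(1-T1)^k$.

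\section{Cut-off functions in a nearby algebra}\label{sec:cut}

The function $TF_{x,r}$ is small away from $x$, but it need not decay there. We now repair this, by a variant of Bishop's construction of peak functions (see~\cite{Br}).

\begin{prop}\label{cut}
Let $\cR$ be a closed subalgebra of $\ell^\infty(Y)$ containing $1$. Assume that $\operatorname{dist}(F_{x,s},\cR)<1/200$ for all $x\in M$ and $s>0$. Let $0<\eta<1$. For every $x\in M$ and $r\in(0,1]$ there is $m\in\cR$ such that, with $\rho=d(x,\pi(\cdot))$,
\begin{equation}\label{mol}
|m-1|\leq\eta\ \text{ where }\rho\leq r,\qquad|m|\leq C_\eta(1+\rho/r)^{-3}\ \text{ on }Y.
\end{equation}
The constant $C_\eta$ is independent of $x$, $r$ and $\cR$.
\end{prop}

\begin{proof}
\emph{Step 1.} Put $\tau_0=1/100$, $\tau_{k+1}=5\tau_k^2$ and $\Lambda_{k+1}=\Lambda_k^{30}$, where $\Lambda_0$ is a large constant. We claim that for all $k\geq0$ and $s>0$ there is $q_{k,s}\in\cR$ such that $\|q_{k,s}\|\leq2$ and
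\begin{equation}\label{qk}
|q_{k,s}|\leq\tau_k\ \text{ where }\rho\geq s,\qquad
|1-q_{k,s}|\leq\tau_k\ \text{ where }\rho\leq s/\Lambda_k.
\end{equation}
For $k=0$, take an element of $\cR$ within $1/200$ of $F_{x,s/\sqrt{\Lambda_0}}$ and use \eqref{peak}.

For the inductive step, let $Q(\lambda)=3\lambda^2-2\lambda^3$, so that $1-Q(\lambda)=Q(1-\lambda)$. Define
$$
q_{k+1,s}=\frac1{30}\sum_{l=0}^{29}Q\bigl(q_{k,s\Lambda_k^{-l}}\bigr).
$$
This function satisfies \eqref{qk} for $k+1$. The sets $\{s\Lambda_k^{-l-1}<\rho<s\Lambda_k^{-l}\}$ are disjoint. So at any point all terms but one are bounded by $1+\tau_{k+1}$, and the remaining term is bounded by $28$. Thus $\|q_{k+1,s}\|\leq2$, and the claim is proved.

\emph{Step 2.} Let $s_0=s$ and $s_{k+1}=s_k/\Lambda_k$. Define
$$
u_s=\prod_{k\geq0}(1-q_{k,s_k}).
$$
At any point the $k$th factor is bounded by $1+\tau_k$, except for at most one factor, which is bounded by $3$. Hence every subproduct is bounded by $4$.

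Let $k\geq1$. We have $|q_{k,s_k}|\leq\tau_k$ where $\rho\geq s_k$, and $|1-q_{k-1,s_{k-1}}|\leq\tau_{k-1}$ where $\rho\leq s_k$. So inserting the $k$th factor changes the partial product by at most $8\tau_{k-1}$. The product therefore converges uniformly, and $u_s\in\cR$. With $\tau_{-1}=1$, we have for all $k\geq0$
$$
|1-u_s|\leq1/2\ \text{ where }\rho\geq s,\qquad|u_s|\leq4\tau_{k-1}\ \text{ where }\rho\leq s_k.
$$

For $j\geq0$ set $\varpi_j=4\tau_{k-1}$, where $k$ is determined by $s_{k+1}<2^{-j}s\leq s_k$. This number is independent of $s$, and $|u_s|\leq\varpi_j$ where $\rho\leq2^{-j}s$. Since $5\tau_k=20^{-2^k}$,
$$
\sum_{j\geq0}\varpi_j\leq4\sum_{k\geq0}\tau_{k-1}\bigl(1+30^k\log_2\Lambda_0\bigr)<\infty.
$$

\emph{Step 3.} Choose $J\geq0$ with $\exp\bigl(3\sum_{j\geq J}\varpi_j\bigr)\leq1+\eta$, and put
$$
m=\prod_{j\geq J}(1-u_{2^jr})^3.
$$
The product converges uniformly, because $\rho$ is bounded. Where $\rho\leq r$ we have $|u_{2^jr}|\leq\varpi_j$, and hence $|m-1|\leq\eta$.

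Suppose that $2^ir\leq\rho<2^{i+1}r$ with $i\geq0$. Each factor with $j\leq i$ is bounded by $1/8$, and each factor with $j>i$ is bounded by $(1+\varpi_{j-i-1})^3$. Thus $|m|\leq C8^{J-i}$, which completes the proof of \eqref{mol}.
\end{proof}

By \eqref{stand}, the proposition applies to $\cR=\cB$ when $\ve<1/400$.

\section{The iteration and its convergence}\label{sec:iter}

For $0<s\leq1$ we use the norm $|u|_s=s^{-1/2}\|u\|+[u]_{1/2}$ on $\Gamma^{1/2}$.

If $h\in A$ is H\"older, then $Th$ is close to $h$, but the difference may be arbitrarily rough. Each step of the iteration splits the rough error into a H\"older part and a CR part $f$. The H\"older part is kept, and the CR part is almost cancelled by subtracting $Tf$.

\begin{prop}\label{iter}
For each $\delta>0$ the following holds when $\ve$ is small enough. For all $s\in(0,1]$ and $h\in A\cap\Gamma^{1/2}$ there is $u\in\Gamma^{1/2}$ such that
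$$
h+u\in\cB,\qquad|u|_s\leq\delta|h|_s.
$$
\end{prop}

\begin{proof}
Assume that $|h|_s=1$, and let $r_k=2^{-k}s$. The number $\kappa\in(0,1]$ will be fixed below. We construct $g_k\in\cB$ of the form
$$
g_k=h+u_k+e_k,\qquad u_k=w_0+\dots+w_{k-1},
$$
where $e_k\in\ell^\infty(Y)$, $w_l\in\Gamma^{3/4}$, and
\begin{gather}
\|e_k\|\leq\kappa r_k^{1/2},\qquad\|\db u_k\|\leq\kappa r_k^{-1/2},\label{ind1}\\
\|w_l\|+r_l^{3/4}[w_l]_{3/4}\leq4C_0\kappa r_l^{1/2},\quad l<k.\label{ind2}
\end{gather}
Condition \eqref{ind2} implies that
$$
|u_k(x)-u_k(y)|\leq C\kappa\sum_lr_l^{1/2}\min\bigl\{1,(d(x,y)/r_l)^{3/4}\bigr\}\leq C\kappa\,d(x,y)^{1/2}.
$$
It also gives $\|u_k\|\leq C\kappa s^{1/2}$. Hence $|u_k|_s\leq C_1\kappa$. We fix $\kappa$ so that $C_1\kappa\leq\min(1,\delta)$.

We start with $g_0=Th$ and $u_0=0$. Then \eqref{ind1} holds if $2\ve\leq\kappa$. Suppose that $g_k$ has been found. Write $r=r_k$ and use the partition of unity at scale $r$.

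\emph{Local approximation.} Let $m_i\in\cB$ satisfy \eqref{mol} at $x_i$, for an $\eta$ to be chosen. Put $\rho_i=d(x_i,\pi(\cdot))$ and $a_i=(h+u_k)(x_i)$. Then
$$
|g_k-a_i|\leq2\rho_i^{1/2}+r^{1/2}.
$$
So $b_i=(g_k-a_i)m_i$ belongs to $\cB$, and $\|b_i\|\leq3C_\eta r^{1/2}$. Let $f_i=a_i+Ub_i\in A$. We have
$$
f_i-g_k=(Ub_i-b_i)+(g_k-a_i)(m_i-1).
$$
By \eqref{U} and \eqref{mol},
\begin{equation}\label{loc}
|f_i-g_k|\leq\theta r^{1/2}\ \text{ on }\pi^{-1}(B_i),\qquad\theta:=9C_\eta\ve+3\eta.
\end{equation}

\emph{Gluing.} Set $G=\sum\chi_if_i\in\cE$. By \eqref{loc} and the remark after Lemma~\ref{isom}, we have $|f_i-f_j|\leq2\theta r^{1/2}$ almost everywhere on $B_i\cap B_j$. On $B_j$ we can write $\db G=\sum_i(f_i-f_j)\db\chi_i$. Therefore
$$
\|G-g_k\|\leq\theta r^{1/2},\qquad\|\db G\|\leq C_2\theta r^{-1/2}.
$$
We choose first $\eta$ and then $\ve$ so that $\theta\leq\kappa/2$ and $C_2\theta\leq\kappa$. These choices do not depend on $k$, $s$ or $h$.

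\emph{Smoothing.} The function
$$
v=G-h-u_k=(G-g_k)+e_k
$$
belongs to $\cE$. By \eqref{ind1} and Lemma~\ref{isom}, both $\|v\|$ and $r\|\db v\|$ are at most $2\kappa r^{1/2}$. Put $w_k=S^rv$. Lemma~\ref{smooth} gives \eqref{ind2} for $l=k$. It also shows that $f=v-w_k$ is a CR function in $\cE$. Thus $f\in A$, and $\|f\|\leq(2+4C_0)\kappa r^{1/2}$.

\emph{The new error.} Define $g_{k+1}=g_k-Tf\in\cB$. Then
$$
u_{k+1}=G-h-f,\qquad e_{k+1}=(g_k-G)+(f-Tf).
$$
The first identity gives $\|\db u_{k+1}\|=\|\db G\|\leq\kappa r_{k+1}^{-1/2}$. If $2\ve(2+4C_0)\leq1/5$, the second gives
$$
\|e_{k+1}\|\leq\tfrac7{10}\kappa r^{1/2}\leq\kappa r_{k+1}^{1/2}.
$$
This completes the induction.

The functions $u_k$ converge uniformly to a function $u$ with $|u|_s\leq\delta$. Since $\|e_k\|\to0$ and $\cB$ is closed, $h+u=\lim g_k$ belongs to $\cB$.
\end{proof}

Let $\cB_0=\cB\cap C(M)$. This is a closed subalgebra of $C(M)$ containing $1$.

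\begin{cor}\label{lift}
If $\ve$ is small enough, the following hold.

$(a)$ Proposition~$\ref{cut}$ applies to $\cR=\cB_0$.

$(b)$ For each $h\in A\cap\Gamma^{1/2}$ there is $g\in\cB_0\cap\Gamma^{1/2}$ with $Pg=h$.
\end{cor}

\begin{proof}
Let $s'=\min(s,1)$. By \eqref{peak}, $|F_{x,s}|_{s'}\leq C(s')^{-1/2}$. So Proposition~\ref{iter} gives $\operatorname{dist}(F_{x,s},\cB_0)\leq C\delta$. This proves $(a)$.

For $(b)$, take $\delta$ so small that $|Pu|_1\leq(2\delta)^{-1}|u|_1$ for all $u\in\Gamma^{1/2}$. Put $h_0=h$. Given $h_j$, choose $u_j$ by Proposition~\ref{iter} with $s=1$, and put $h_{j+1}=-Pu_j$. Then $h_{j+1}\in A\cap\Gamma^{1/2}$ and $|h_{j+1}|_1\leq\frac12|h_j|_1$. The series $g=\sum(h_j+u_j)$ converges in $\Gamma^{1/2}$, its sum belongs to $\cB_0$, and $Pg=\sum(h_j-h_{j+1})=h$.
\end{proof}

\section{Gain of a tangential derivative and rigidity of $A(D)$}\label{sec:gain}

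The goal of this section is the following.

\begin{prop}\label{CR}
Let $\ve$ be small enough. If $g\in\cB_0\cap\Gamma^{1/2}$ and $Pg\in W$, then $\db g=0$.
\end{prop}

\subsection{The mass of $U$ near the diagonal}
As in the proofs of the Amir--Cambern theorem, we represent an operator by a family of measures and set their atoms aside.

The algebra $\cB_0$ is separable. By the Lebesgue differentiation theorem, there is a set $M_0\subset M$ of full measure such that the limit
$$
U_y(b)=\lim_{t\to0}(Ub)_{B(y,t)}
$$
exists for all $y\in M_0$ and all $b$ in a countable dense subset of $\cB_0$. The averages are uniformly bounded linear functionals of $b$, so the limit exists for all $b\in\cB_0$. Each $U_y$ is linear, and for each fixed $b$ we have $U_y(b)=(Ub)(y)$ almost everywhere. By \eqref{U} and Lemma~\ref{isom},
\begin{equation}\label{Uy}
|U_y(b)-b(y)|\leq3\ve\|b\|.
\end{equation}
For $y\in M_0$ and $r>0$, define
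$$
\beta(y,r)=\sup\bigl\{|U_y(b)|\colon b\in\cB_0,\ b(y)=0,\ |b|\leq(1+d(y,\cdot)/r)^{-1}\bigr\}.
$$

\begin{lemma}\label{beta}
The function $\beta(\cdot,r)$ is measurable and bounded by $3\ve$. For each $y\in M_0$, $\beta(y,r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
The number $\beta(y,r)$ is the supremum of
$$
\frac{|U_y(b)-b(y)U_y(1)|}{\|(b-b(y))(1+d(y,\cdot)/r)\|}
$$
over a countable dense set of nonconstant $b\in\cB_0$. So it is measurable in $y$. The bound follows from \eqref{Uy}.

Fix $y$. By the Hahn--Banach theorem, $U_y$ is integration against a finite complex measure $\nu$ on $M$. Hence
$$
\beta(y,r)\leq\int_{M\setminus\{y\}}\bigl(1+d(y,\zeta)/r\bigr)^{-1}\,d|\nu|(\zeta).
$$
The right side tends to zero by dominated convergence.
\end{proof}

Fix $g$ as in Proposition~\ref{CR}, and put
$$
\omega(y,r)=\sup_{\zeta\in M}\frac{|g(\zeta)-g(y)|}{(1+d(y,\zeta)/r)^2}.
$$
Note that $\omega(y,r)\leq[g]_{1/2}\,r^{1/2}$.

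\begin{lemma}\label{Gr}
Let $\ve$ be small enough. For each $r\in(0,1]$ there is $G_r\in L^\infty(M)$, with $\db G_r\in L^\infty(M)$, such that almost everywhere
$$
|G_r-g|+r|\db G_r|\leq C\beta(\cdot,r)\,\omega(\cdot,r).
$$
\end{lemma}

\begin{proof}
Use the partition of unity at scale $r$. By Corollary~\ref{lift}$(a)$, there is $m_i\in\cB_0$ satisfying \eqref{mol} at $x_i$ with $\eta=1/4$. For small $\ve$ we have $|Um_i-1|\leq1/2$ almost everywhere on $B_i$. Define
$$
f_i=\frac{U(gm_i)}{Um_i}\quad\text{on }B_i.
$$
On $B_i$ this is the uniform limit of the functions $U(gm_i)\sum_{l=0}^k(1-Um_i)^l$, which belong to $A$. So $\db f_i=0$ on $B_i$.

By the linearity of $U_y$, for almost every $y\in B_i$ we have
$$
f_i(y)-g(y)=\frac{U_y(b)}{U_y(m_i)},\qquad b:=(g-g(y))m_i\in\cB_0.
$$
Here $b(y)=0$. Since $d(y,x_i)<r$, \eqref{mol} gives $|b|\leq C\omega(y,r)(1+d(y,\cdot)/r)^{-1}$. Consequently
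$$
|f_i(y)-g(y)|\leq C\beta(y,r)\,\omega(y,r).
$$
Let $G_r=\sum\chi_if_i$. The lemma follows from the identities
$$
G_r-g=\sum\chi_i(f_i-g),\qquad\db G_r=\sum(f_i-g)\db\chi_i.
$$
\end{proof}

\subsection{Improving the regularity of $g$}
The next argument is analogous to Bojarski's proof of higher integrability for the Beltrami equation: the small factor $\beta$ is absorbed by the norm of a singular integral operator. Constants that depend on $g$ are written $C_g$.

\begin{lemma}\label{end}
If $\ve$ is small enough, independently of $g$, then the numbers
$$
\alpha_j=2^j\|\omega(\cdot,2^{-j})\|_p,\quad j\geq0,
$$
are bounded.
\end{lemma}

\begin{proof}
We know that $\alpha_j\leq C_g2^{j/2}$. Write $\mu=\mu_g$, and put $\gamma_l=2^l\|\mu(\cdot,2^{-l})\|_p$ for $l\in\mathbb Z$. Clearly $\gamma_l\leq C_g$ for $l<0$.

Let $l\geq0$ and $r=2^{-l}$. The homotopy formula for $G_r$ gives
$$
g=\bigl(Pg+K\db G_r\bigr)+(I-P)(g-G_r).
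$$
We apply the second inequality of \eqref{poinc} to the first term, and the first inequality to the second term. By Theorem~\ref{hf} and Lemmas~\ref{beta} and~\ref{Gr},
\begin{equation}\label{gam}
\gamma_l\leq C\|\nabla_bPg\|_p+C\|\db G_r\|_p+Cr^{-1}\|g-G_r\|_p\leq C_g+C\ve\alpha_l.
\end{equation}

Next we bound $\alpha_j$ in terms of the $\gamma_l$. Let $o(x,r)=\sup_{B(x,r)}|g-g(x)|$. Let $r=2^{-j}$ with $j\in\mathbb Z$, and let $y\in B(x,r)$. Comparing means over successive balls, we get
$$
|g(y)-g_{B(x,2r)}|\leq C\mu(x,2r)+C\sum_{l\geq j}\mu(y,2^{-l}).
$$
If $s\leq r$ and $y'\in B(y,s)$, then $B(y,s)\subset B(y',2s)$, and so $\mu(y,s)\leq C\mu(y',2s)$. Averaging over $y'$ and using \eqref{vol}, we obtain
$$
\mu(y,s)^p\leq\frac{C(r/s)^{2n}}{\sigma(B(x,2r))}\int_{B(x,2r)}\mu(y',2s)^p\,d\sigma(y').
$$
The right side does not depend on $y$. Taking $L^p$ norms in $x$ and recalling that $2n/p=1/4$, we find
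$$
2^j\|o(\cdot,2^{-j})\|_p\leq C\sum_{l\geq j-1}2^{-3(l-j)/4}\gamma_l.
$$
We also have $\omega(x,r)\leq4\sum_{i\geq0}4^{-i}o(x,2^ir)$. Therefore
$$
\alpha_j\leq C\sum_{i\geq0}2^{-i}\sum_{l\geq j-i-1}2^{-3(l-j+i)/4}\gamma_l
\leq C\sum_{l\in\mathbb Z}2^{-3|l-j|/4}\gamma_l.
$$
Together with \eqref{gam}, this gives
\begin{equation}\label{conv}
\alpha_j\leq C_g+C\ve\sum_{l\geq0}2^{-3|l-j|/4}\alpha_l,
\end{equation}
where $C$ does not depend on $g$.

Fix $k\geq0$ and let $N_k=\sup_{j\geq0}2^{-|j-k|/2}\alpha_j$. This is finite, because $\alpha_j\leq C_g2^{j/2}$. Multiply \eqref{conv} by $2^{-|j-k|/2}$ and use $|l-k|\leq|l-j|+|j-k|$. We get
$$
N_k\leq C_g+C\ve N_k\sum_{i\in\mathbb Z}2^{-|i|/4}.
$$
For small $\ve$ it follows that $\alpha_k\leq N_k\leq2C_g$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{CR}$]
Let $r=2^{-j}$, and let $p'$ be the exponent conjugate to $p$. By Lemma~\ref{Gr} and H\"older's inequality,
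$$
\|G_r-g\|\leq C_gr^{1/2},\qquad\|\db G_r\|_1\leq C\alpha_j\|\beta(\cdot,r)\|_{p'}.
$$
The $\alpha_j$ are bounded by Lemma~\ref{end}. By Lemma~\ref{beta} and dominated convergence, $\|\beta(\cdot,r)\|_{p'}\to0$. Letting $j\to\infty$, we conclude that $\db g=0$.
\end{proof}

\begin{cor}\label{contain}
Assume \eqref{stand}. If $\ve$ is small enough, then $A(D)\subset\cB$.
\end{cor}

\begin{proof}
Let $h\in A(D)\cap W$. Then $h\in\Gamma^{1/2}$ by \eqref{poinc}. Corollary~\ref{lift}$(b)$ provides $g\in\cB_0\cap\Gamma^{1/2}$ with $Pg=h$. By Proposition~\ref{CR}, $g$ is CR. Hence $h=Pg=g\in\cB$. Since $\cB$ is closed, Lemma~\ref{dense} finishes the proof.
\end{proof}

\subsection{Proofs of Theorem~\ref{isolated} and of Theorem~\ref{main} for $A(D)$}
Let $A=A(D)$, so that $Y=M$. The hypothesis of Theorem~\ref{isolated} is \eqref{stand} with $2\ve=\delta$. By Corollary~\ref{contain}, $A\subset\cB$. By \eqref{U}, the restriction of $U$ to $A$ is an operator on $A$ at distance less than $1$ from the identity. So $U(A)=A$. Since $U\colon\cB\to A$ is injective, we get $\cB=A$. This proves Theorem~\ref{isolated}.

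Now let $\times$ be an $\ve$-deformation of $A(D)$ with $\ve$ small. The map $T$ of Lemma~\ref{char} satisfies \eqref{stand}, so it maps $A(D)$ onto itself. Theorem~\ref{main} holds with $\Theta=T$ and $C=2$.\qed

\section{Bounded holomorphic functions on the ball}\label{sec:Hinf}

Let $A=H^\infty(\ball)$, let $\times$ be an $\ve$-deformation with $\ve$ small, and let $T$ be given by Lemma~\ref{char}. We know that $A(\ball)\subset\cB$. We will extend the evaluation at each point of the ball to a character of $\cB$. The argument uses the familiar stability of exact Koszul complexes under small perturbations.

Fix $a\in\ball$ and an automorphism $\psi=(\psi_1,\dots,\psi_n)$ of $\ball$ with $\psi(a)=0$. The $\psi_j$ belong to both $A$ and $\cB$. For $\cR=A$ or $\cR=\cB$, consider the complex
\begin{equation}\label{kos}
\{\text{skew-symmetric }n\times n\text{ matrices over }\cR\}\xrightarrow{\ \partial_2\ }\cc\oplus\cR^n\xrightarrow{\ \partial_1\ }\cR\longrightarrow0,
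\end{equation}
where
$$
\partial_2H=\Bigl(0,\Bigl(\sum_j\psi_jH_{jk}\Bigr)_{k}\Bigr),\qquad
\partial_1(c,f_1,\dots,f_n)=c+\sum_k\psi_kf_k.
$$

\begin{lemma}\label{kosA}
For $\cR=A$ the complex \eqref{kos} is exact. The equations $\partial_1\xi=f$, and $\partial_2H=\xi$ with $\partial_1\xi=0$, can be solved with $\|\xi\|\leq C\|f\|$ and $\|H\|\leq C\|\xi\|$ respectively. The constant $C$ is independent of $a$.
\end{lemma}

\begin{proof}
Composition with $\psi$ is an isometric automorphism of $A$. So we may assume that $a=0$ and $\psi(z)=z$. By Leibenzon's theorem~\cite[\S6.6]{Ru}, the operators
$$
R_jf(z)=\int_0^1\frac{\partial f}{\partial z_j}(tz)\,dt
$$
are bounded on $A$. The identity $f=f(0)+\sum z_jR_jf$ solves the first equation.

Suppose that $c+\sum z_kf_k=0$. Then $c=0$, and differentiation gives
$$
f_k+\sum_jz_j\frac{\partial f_j}{\partial z_k}=0.
$$
Define
$$
H_{jk}(z)=\int_0^1t\Bigl(\frac{\partial f_k}{\partial z_j}-\frac{\partial f_j}{\partial z_k}\Bigr)(tz)\,dt.
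$$
Then $\sum_jz_jH_{jk}=\int_0^1\frac d{dt}\{tf_k(tz)\}\,dt=f_k$. The bound on $H$ follows from an integration by parts:
$$
\int_0^1t\frac{\partial f}{\partial z_j}(tz)\,dt=R_jf(z)-\int_0^1t\,(R_jf)(tz)\,dt.
$$
\end{proof}

\begin{lemma}\label{kosB}
If $\ve$ is small enough, independently of $a$, then \eqref{kos} is exact for $\cR=\cB$.
\end{lemma}

\begin{proof}
Let $T$ and $U$ act componentwise, and as the identity on the summand $\cc$. For both algebras, $\partial_1$ and $\partial_2$ are restrictions of the same bounded maps defined over $\ell^\infty(Y)$.

Given $b\in\cB$, solve $\partial_1\xi=Ub$ by Lemma~\ref{kosA}. Then $\|b-\partial_1T\xi\|\leq C\ve\|b\|$. Repeating this with the remainder and summing the series, we see that $\partial_1$ is onto.

Let $\xi\in\cc\oplus\cB^n$ satisfy $\partial_1\xi=0$. Then $\|\partial_1U\xi\|\leq C\ve\|\xi\|$. So there is $\xi'\in\cc\oplus A^n$ with $\partial_1\xi'=\partial_1U\xi$ and $\|\xi'\|\leq C\ve\|\xi\|$. Solve $\partial_2H=U\xi-\xi'$ with $\|H\|\leq C\|\xi\|$. The remainder $\xi-\partial_2TH$ lies in the kernel of $\partial_1$ and has norm at most $C\ve\|\xi\|$. Iteration shows that $\xi$ is in the range of $\partial_2$.
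\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$ for $H^\infty(\ball)$]
By Lemma~\ref{kosB}, $\cB$ is the direct sum of $\cc$ and the ideal $\sum\psi_j\cB$. Let $\phi_a$ be the character whose kernel is this ideal; it has norm one. Its restriction to $A(\ball)$ is the evaluation at a point where $\psi$ vanishes, that is, at $a$.

For $b\in\cB$ put $\hat b(a)=\phi_a(b)$. Fix $a$ and write $b=\hat b(a)+\sum\psi_jb_j$ with $b_j\in\cB$. Applying $\phi_{a'}$, we get
$$
\hat b(a')=\hat b(a)+\sum\psi_j(a')\hat b_j(a'),\quad a'\in\ball.
$$
The $\hat b_j$ are bounded, so $\hat b$ is continuous at $a$. The same then holds for the $\hat b_j$, and the formula shows that $\hat b$ is complex differentiable at $a$. Hence $b\mapsto\hat b$ is a homomorphism from $\cB$ into $A$.

Define $\Theta f=\widehat{Tf}$. Then $\Theta(f\times g)=(\Theta f)(\Theta g)$. By Lemma~\ref{kosA}, we can write $f=f(a)+\sum\psi_jf_j$ with $\|f_j\|\leq C\|f\|$. Therefore
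$$
|\Theta f(a)-f(a)|=\Bigl|\phi_a\Bigl(Tf-f(a)-\sum\psi_jTf_j\Bigr)\Bigr|\leq C\ve\|f\|,
$$
with $C$ independent of $a$. Thus $\|\Theta-I\|\leq C\ve$, and $\Theta$ is invertible for small $\ve$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{BM}$]
We use the following theorem of Jarosz~\cite{J1}, which extends earlier work of Rochberg~\cite{R1}. For each $\ve>0$ there is $\delta>0$ such that, if two uniform algebras $A,A'$ admit a linear isomorphism $L$ with $\|L\|\,\|L^{-1}\|<1+\delta$, then $A'$ is isomorphic as an algebra to an $\ve$-deformation of $A$.

By Theorem~\ref{main}, $A'$ is then isomorphic to $A$. The isomorphism is isometric, since the norm of a uniform algebra is the spectral radius.

The algebras $A(D)$ and $A(D')$ have spectra $\overline D$ and $\overline{D'}$, and Shilov boundaries $bD$ and $bD'$. So an isomorphism between them induces a homeomorphism from $D'$ onto $D$. This map and its inverse are holomorphic, because the two algebras contain local coordinates at every point.
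\end{proof}

\section{Nontrivial deformations of the polydisc algebras}\label{sec:poly}

In this section we prove Theorem~\ref{poly}. We replace the first factor of the polydisc by an ellipse whose boundary moves holomorphically with the second variable. The operator $T$ below is the classical Faber operator of that ellipse.

Let $A$ be $A(\Delta^n)$ or $H^\infty(\Delta^n)$. We regard it as a subalgebra of $L=C(\mathbb T^n)$ or $L=L^\infty(\mathbb T^n)$, respectively, where $\mathbb T$ is the unit circle. Write $z=(z_1,z')$, and let $A'$ be the corresponding algebra in the variables $z'$. For $b\in L$, let $b_k(z')$, $k\in\mathbb Z$, be its Fourier coefficients in $z_1$. Thus $\|b_k\|\leq\|b\|$.

\subsection{Construction of the deformation}
Fix $t\in(0,1/10]$ and define
$$
\cB_t=\{b\in L\colon b_k\in A'\text{ and }b_{-k}=(tz_2)^kb_k\text{ for all }k\in\mathbb Z\}.
$$
For $b\in\cB_t$ and $k\geq0$ we have $\|b_{-k}\|\leq t^k\|b\|$. So for $b,\tilde b\in\cB_t$ the series $(b\tilde b)_k=\sum_lb_l\tilde b_{k-l}$ converges in $A'$. Also
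$$
(b\tilde b)_{-k}=\sum_lb_{-l}\tilde b_{l-k}=(tz_2)^k(b\tilde b)_k.
$$
Hence $\cB_t$ is a closed subalgebra of $L$ containing $1$.

The map
$$
Tf=f+\sum_{k\geq1}(tz_2\bar z_1)^kf_k(z')
$$
is a bijection from $A$ onto $\cB_t$. Its inverse deletes the terms with negative powers of $z_1$. Both $T$ and $T^{-1}$ differ from the inclusion into $L$ by at most $2t$ in norm. Consequently
$$
f\times g=T^{-1}(Tf\cdot Tg)
$$
is an $8t$-deformation of $A$, isomorphic to $\cB_t$. Theorem~\ref{poly} follows from the next result.

\begin{prop}
The algebras $A$ and $\cB_t$ are not isomorphic.
\end{prop}

\begin{proof}
Call a character \emph{interior} if its kernel $\mathfrak m$ satisfies $\bigcap_k\mathfrak m^k=0$. The evaluations at points of $\Delta^n$ are interior characters of $A$. Conversely, let $\phi$ be a character of $A$ and put $a_j=\phi(z_j)$. If some $|a_j|=1$, then $1-\bar a_jz_j$ has roots of every order in $\ker\phi$, so $\phi$ is not interior. If $a\in\Delta^n$, then successive difference quotients give $f-f(a)\in\sum(z_j-a_j)A$, so $\phi$ is the evaluation at $a$. It follows that every automorphism of $A$ is the composition with a biholomorphism of $\Delta^n$.

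The circle acts on $\cB_t$ by the automorphisms
$$
(\varrho_\theta b)(z)=b(e^{i\theta}z_1,e^{2i\theta}z').
$$
Give $z_1$ weight $1$ and the other variables weight $2$. By the definition of $\cB_t$, a monomial $z_1^k(z')^\gamma$ that occurs in the Fourier series of an element of $\cB_t$ has weight at least $|k|$. The homogeneous elements of weight $0$ are the constants, and those of weight $1$ are the multiples of
$$
w=z_1+tz_2\bar z_1.
$$
So the constant Fourier coefficient is a character $\phi_0$ of $\cB_t$, invariant under the $\varrho_\theta$. Elements of $(\ker\phi_0)^k$ contain only weights at least $k$. Hence $\phi_0$ is interior.

Suppose that $\Psi\colon A\to\cB_t$ is an isomorphism. It preserves the spectral radius, and hence the norm. After composing with an automorphism of $A$, we may assume that $\phi_0\circ\Psi$ is the evaluation at $0$. Then $\Psi^{-1}\varrho_\theta\Psi$ is induced by a biholomorphism of $\Delta^n$ fixing $0$. Such a map permutes and rotates the coordinates. The permutation is trivial, because $\varrho_\theta=(\varrho_{\theta/n!})^{n!}$.

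Thus each $\Psi(z_j)$ is an eigenvector of all the $\varrho_\theta$, and so it is homogeneous of some weight $k_j\geq1$. Since $w$ belongs to $\ker\phi_0=\sum\Psi(z_j)\cB_t$, some $k_j$ equals $1$. For this $j$, $w$ is a multiple of $\Psi(z_j)$. Multiplication by $z_j$ is an isometry of $A$. Therefore
\begin{equation}\label{mult}
\|wb\|=\|w\|\,\|b\|=(1+t)\|b\|,\quad b\in\cB_t.
\end{equation}

On the other hand, $|w|=1-t$ at the points of $\mathbb T^n$ with $z_1=1$ and $z_2=-1$. A high power of a function peaking at one such point gives $f\in A(\Delta^n)$ with $\|f\|=1$ and $|f|\leq t$ on $\{|w|\geq1\}$. Let $b=Tf$. Then $\|b\|\geq1-2t$, and $|b|\leq3t$ on $\{|w|\geq1\}$. Hence
$$
\|wb\|\leq\max\{\|b\|,\,3t(1+t)\}=\|b\|,
$$
which contradicts \eqref{mult}.
\end{proof}

\begin{rem}\label{disc}
Setting $z_2=1$ in the construction gives a subalgebra of $C(\mathbb T)$ that contains $z_1+t\bar z_1$. It is the image of the disc algebra under a map within $2t$ of the inclusion. So Theorem~\ref{isolated} is false for $n=1$.
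\end{rem}

\end{document}
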